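\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Mixing for three-term progressions]{A short proof of mixing for three-term progressions in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peluse bounded the error in the count of progressions $(x,xy,xy^2)$ in $A\times B\times C\subset G^3$ in terms of the character degrees of the finite group $G$. Bhangale, Harsha, and Roy refined her argument to get the error $O(|G|^2/D^{1/8})$ when $G$ is $D$-quasirandom. We give a simpler proof of both results. It consists of one Cauchy--Schwarz step and two uses of a lemma of Austin, which is a direct consequence of Schur orthogonality. The resulting error term, $\sqrt{2|G||A||B||C|/D}$, is stronger, and is sharp up to a constant factor.
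\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is \textit{$D$-quasirandom} if each of its nontrivial irreducible complex representations has degree at least $D$. Gowers~\cite{G} proved that, for subsets $A,B,C$ of such a group, the number of triples $(x,y,xy)$ in $A\times B\times C$ is
\begin{equation}\label{gowers}
\frac{|A||B||C|}{|G|}+O\left(\sqrt{\frac{|G||A||B||C|}{D}}\right).
\end{equation}
He also raised the problem of estimating the number of three-term progressions,
\[
r_G(A,B,C)=\#\{(x,y)\in G^2: x\in A,\ xy\in B,\ xy^2\in C\}.
\]

Tao~\cite{T} solved this problem for $\SL_d(\F_q)$ with $d$ bounded, using algebraic geometry. Peluse~\cite{P} replaced the geometry by character theory and obtained the estimate stated as Corollary~\ref{cor1} below, which gives mixing in the nonabelian finite simple groups other than $\PSL_2(\F_q)$. Bhangale, Harsha, and Roy~\cite{BHR} then refined the last part of her proof to show that $|r_G(A,B,C)-|A||B||C|/|G||\leq 2^{1/4}D^{-1/8}|G|^2$ in every $D$-quasirandom group. Theirs is the simplest earlier proof that we know of.

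These three proofs share a common plan. Two rounds of Cauchy--Schwarz and changes of variables produce a four-variable average of multiplicative derivatives. This average is rewritten in terms of convolutions with measures on translated conjugacy classes, and the convolutions then have to be estimated. In this note we bypass all of these steps, and obtain an error term of the same shape as the one in~(\ref{gowers}).

\begin{theorem}\label{main}
If $G$ is a finite $D$-quasirandom group and $A,B,C\subset G$, then
\[
\left|r_G(A,B,C)-\frac{|A||B||C|}{|G|}\right|\leq\sqrt{\frac{2|G||A||B||C|}{D}}.
\]
\end{theorem}

The right-hand side is at most $\sqrt{2}D^{-1/2}|G|^2$, so the main theorem of~\cite{P} follows at once. To state it, let $\hat{G}$ be a complete set of inequivalent irreducible unitary matrix representations of $G$. Write $d_\rho$ for the degree of $\rho\in\hat{G}$ and $1$ for the trivial representation.

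\begin{corollary}[Peluse, Theorem 1.1 of~\cite{P}]\label{cor1}
For every finite group $G$ and all $A,B,C\subset G$,
\[
\left|r_G(A,B,C)-\frac{|A||B||C|}{|G|}\right|\leq\sqrt{2}\left(\sum_{1\neq\rho\in\hat{G}}\frac{1}{d_\rho}\right)^{1/8}|G|^2.
\]
\end{corollary}

Theorem~\ref{main} also improves the bounds of~\cite{T} and~\cite{P} on $r_G$ for particular families, and no estimates for sums over character degrees are needed for this.

\begin{corollary}\label{cor2}
For all $A,B,C\subset G$, and with absolute implied constants,
\[
r_G(A,B,C)=\frac{|A||B||C|}{|G|}+
\begin{cases}
O\left(|G|^2/n^{1/2}\right) & \text{if } G=A_n,\\
O\left(|G|^2/q^{(d-1)/2}\right) & \text{if } G=\SL_d(\F_q).
\end{cases}
\]
\end{corollary}

The tools in our proof come from Austin's work~\cite{A} on corners in $G\times G$. Lemma~\ref{schur} below is his Lemma~5, and the idea of applying it to a tensor square is from the proof of his Corollary~1, which concerns the action of $G\times G$ on itself. Our contribution is the observation that, once the middle term of the progression is fixed, the same method applied to the two-sided action of $G\times G$ on $G$ counts progressions directly. We prove Theorem~\ref{main} in full, including Austin's lemma, from textbook representation theory.

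Section~\ref{not} contains this background and the lemma. Theorem~\ref{main} is proved in Section~\ref{thm}. In Section~\ref{cors} we deduce the corollaries and check that the constant $2$ in Theorem~\ref{main} cannot be lowered below $1$.

\section{Notation and preliminaries}\label{not}

The symbol $\E_x$ denotes the average over $x\in G$. We give the space $L^2(G)$ of functions $G\to\C$ the inner product $\langle f,g\rangle=\E_xf(x)\overline{g(x)}$ and the associated norm $\|\cdot\|$. All vector spaces are finite-dimensional, and tensor products carry the inner product determined by
\[
\langle u\otimes u',v\otimes v'\rangle=\langle u,v\rangle\langle u',v'\rangle.
\]

Every unitary representation is an orthogonal direct sum of irreducible ones. We use two further standard facts.
\begin{enumerate}
\item[(a)] Each irreducible unitary representation of $G\times G$ is unitarily equivalent to $(x,y)\mapsto\rho(x)\otimes\sigma(y)$ for some $\rho,\sigma\in\hat{G}$ \cite[Section~3.2]{S}.
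\item[(b)] (Schur orthogonality \cite[Section~2.2]{S}.) For $\rho,\sigma\in\hat{G}$, the average $\E_x\rho(x)_{ij}\sigma(x^{-1})_{kl}$ equals $1/d_\rho$ if $\rho=\sigma$, $i=l$, and $j=k$, and equals $0$ otherwise.
\end{enumerate}
The averages in (b) are the entries of the matrix $\E_x\rho(x)\otimes\sigma(x^{-1})$. So (b) says exactly that
\begin{equation}\label{flip}
\E_x\rho(x)\otimes\sigma(x^{-1})=
\begin{cases}
F/d_\rho & \text{if }\rho=\sigma,\\
0 & \text{if }\rho\neq\sigma,
\end{cases}
\end{equation}
where $F$ is the unitary map $u\otimes v\mapsto v\otimes u$. Taking $\sigma=1$ shows that $\E_x\rho(x)=0$ for $\rho\neq1$.

The following lemma allows two occurrences of a variable to be made independent. The proof is Austin's.

\begin{lemma}[Austin, Lemma 5 of~\cite{A}]\label{schur}
Let $G$ be $D$-quasirandom, and let $\pi$ and $\tau$ be unitary representations of $G$ on the same space $V$ with $\pi(x)\tau(y)=\tau(y)\pi(x)$ for all $x,y\in G$. Then, for all $a,b\in V$,
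\[
\big|\E_x\langle\pi(x)a,\tau(x)b\rangle-\E_{x,y}\langle\pi(x)a,\tau(y)b\rangle\big|\leq\frac{\|a\|\|b\|}{D}.
\]
\end{lemma}

\begin{proof}
The left-hand side is $|\langle(T-P)a,b\rangle|$, where
\[
T=\E_x\pi(x)\tau(x^{-1})\qquad\text{and}\qquad P=\E_{x,y}\pi(x)\tau(y^{-1}).
\]
We show that $T-P$ has operator norm at most $1/D$. The map $(x,y)\mapsto\pi(x)\tau(y)$ is a unitary representation of $G\times G$, and its irreducible summands are preserved by $T$ and $P$. By (a), we may therefore assume that $\pi(x)\tau(y)=\rho(x)\otimes\sigma(y)$ with $\rho,\sigma\in\hat{G}$. If $\rho=\sigma=1$, then $T=P$. Otherwise $P=0$, and~(\ref{flip}) shows that either $T=0$, or $\rho=\sigma\neq1$ and $T$ has norm $1/d_\rho\leq1/D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{thm}

As in~\cite{T} and~\cite{P}, for $f_1,f_2,f_3:G\to\R$ we put
\[
\Lambda(f_1,f_2,f_3)=\E_{x,y}f_1(x)f_2(xy)f_3(xy^2).
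\]
Let $1_S$ be the indicator function of $S\subset G$, and set $f_C=1_C-|C|/|G|$. The pair $(x,xy)$ is uniformly distributed on $G^2$, so
\[
r_G(A,B,C)-\frac{|A||B||C|}{|G|}=|G|^2\Lambda(1_A,1_B,f_C).
\]
The function $f_C$ has mean zero, and $\|1_A\|^2\|1_B\|^2\|f_C\|^2\leq|A||B||C|/|G|^3$. Theorem~\ref{main} is thus a consequence of the next proposition.

\begin{proposition}\label{prop}
Let $G$ be $D$-quasirandom, and let $f_1,f_2,f_3:G\to\R$ with $\E_xf_3(x)=0$. Then
\[
|\Lambda(f_1,f_2,f_3)|\leq\sqrt{2/D}\,\|f_1\|\|f_2\|\|f_3\|.
\]
\end{proposition}

\begin{proof}
The translations $L_xf(z)=f(x^{-1}z)$ and $R_xf(z)=f(zx)$ define commuting unitary representations $L$ and $R$ of $G$ on $L^2(G)$. Set $u(z)=f_1(z^{-1})$, $v=f_3$, and $\ve=\|u\|^2\|v\|^2/D$, and consider the real-valued function
\[
K(x,y)=\langle R_xu,L_yv\rangle=\E_zf_1(x^{-1}z^{-1})f_3(y^{-1}z).
\]
Every progression can be written uniquely as $(x^{-1}z^{-1},x^{-1},x^{-1}z)$. Hence $\Lambda(f_1,f_2,f_3)=\E_xf_2(x^{-1})K(x,x)$, and Cauchy--Schwarz gives
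\begin{equation}\label{cs}
\Lambda(f_1,f_2,f_3)^2\leq\|f_2\|^2\,\E_xK(x,x)^2.
\end{equation}

We now use Lemma~\ref{schur} twice on the space $L^2(G)\otimes L^2(G)$. First,
\[
K(x,y)^2=\big\langle(R_x\otimes R_x)(u\otimes u),\,(L_y\otimes L_y)(v\otimes v)\big\rangle,
\]
so the lemma with $\pi=R\otimes R$ and $\tau=L\otimes L$ gives
\begin{equation}\label{first}
\E_xK(x,x)^2\leq\E_{x,y}K(x,y)^2+\ve.
\end{equation}
Second, fix $x$ and put $w=R_xu$, so that $\|w\|=\|u\|$. With $I$ the identity operator, we have
\[
K(x,y)K(x,y')=\big\langle(L_y\otimes I)(v\otimes w),\,(I\otimes L_{y'})(w\otimes v)\big\rangle,
\]
so the lemma with $\pi=L\otimes I$ and $\tau=I\otimes L$ gives
\begin{equation}\label{second}
\E_yK(x,y)^2\leq\big(\E_yK(x,y)\big)^2+\ve=\ve.
\end{equation}
The equality holds because $f_3$ has mean zero. Together, (\ref{cs}), (\ref{first}), and~(\ref{second}) show that $\Lambda(f_1,f_2,f_3)^2\leq2\ve\|f_2\|^2$. Since $\|u\|=\|f_1\|$ and $v=f_3$, this is the claimed bound.
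\end{proof}

Inequality~(\ref{second}) is a form of the convolution inequality of Gowers~\cite{G} and of Babai, Nikolov, and Pyber~\cite{BNP}, which underlies~(\ref{gowers}). Passing from products to progressions therefore takes just one additional step, namely~(\ref{first}).

\section{Deduction of Corollaries~\ref{cor1} and~\ref{cor2}}\label{cors}

Both sides of the inequality in Corollary~\ref{cor1} vanish when $G$ is trivial. Otherwise, let $D\geq1$ be the least degree of a nontrivial irreducible representation of $G$. Then $G$ is $D$-quasirandom and
\[
D^{-1/2}\leq D^{-1/8}\leq\left(\sum_{1\neq\rho\in\hat{G}}\frac{1}{d_\rho}\right)^{1/8},
\]
since $1/D$ is one of the terms of the sum. As $|A||B||C|\leq|G|^3$, Corollary~\ref{cor1} follows from Theorem~\ref{main}.

For Corollary~\ref{cor2}, we insert two classical degree bounds into Theorem~\ref{main}. The group $A_n$ is $(n-1)$-quasirandom for $n\geq6$ \cite[Section~2.5]{JK}, and smaller $n$ are absorbed by the implied constant. The group $\SL_d(\F_q)$ is $cq^{d-1}$-quasirandom for an absolute constant $c>0$~\cite{LaS}.

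Finally, to see that Theorem~\ref{main} is sharp up to its constant, take $G=A_n$ with $n\geq6$ and $D=n-1$. Let $A=B=C=H$ be the stabilizer of a point. Then $r_G(H,H,H)=|H|^2$, so the two sides of the inequality in Theorem~\ref{main} are
\[
\left(1-\frac1n\right)|H|^2\qquad\text{and}\qquad\sqrt{\frac{2n}{n-1}}\,|H|^2.
\]
Letting $n\to\infty$ shows that the $2$ under the square root cannot be replaced by any constant less than $1$. These sets have density $1/n$, and we do not claim that the exponent of $D$ is optimal for sets of fixed positive density.

\end{document}
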